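\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\fs}{f^{\star}}
\newcommand{\hs}{h^{\star}}
\DeclareMathOperator{\Ex}{\mathbb{E}}

\title{A Short Proof of the Round Lower Bound for the\\ Distributed Maximum Coverage Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

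\begin{document}
\maketitle

\begin{abstract}
In distributed maximum coverage, $m$ subsets of an $n$-element universe are spread over several machines. The machines talk to a coordinator in simultaneous rounds in order to learn how many elements $k$ of the sets can cover. Assadi and Khanna (SODA 2018) proved that a protocol with $r$ rounds must either lose a factor of $k^{\Omega(1/r)}$ in the approximation or have some machine send $k\cdot m^{\Omega(1/r)}$ bits.

We give a short, self-contained proof of their theorem, with slightly better parameters. It rests on a new hard instance, in which each machine holds a uniformly random tree of lookup tables, and the tables along one hidden path differ between machines only on the graphs of low-degree polynomials. The gap in the optimum holds for every outcome of the construction, because distinct low-degree polynomials agree on few points. No probabilistic set system or concentration bound is needed, and the communication bound takes less than a page.
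\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{coordinator model}, an input is divided among $p$ machines. In every round they all write to a coordinator at once and then receive its reply. We consider \emph{maximum coverage} in this model: the input consists of $m$ subsets of a universe of size $n$, and the quantity of interest is $\opt$, the largest size of a union of at most $k$ of them.

A constant-factor approximation can be obtained with $\widetilde O(n)$ bits per machine if the machines speak one after another (see, e.g.,~\cite{MV17}), or in a constant number of rounds if they may send $k\cdot m^{\Omega(1)}$ sets~\cite{KMVV13}. The main theorem of Assadi and Khanna~\cite{AK18} shows that few rounds and little communication cannot be had together. They complement it with protocols whose exponents match up to constant factors, and they derive from it lower bounds for dynamic streams and for a class of MapReduce algorithms.

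Their proof has two substantial parts. The first is a general round elimination framework, built on~\cite{ANRW15,Assadi17} and phrased in terms of packing functions and labeling families. The second constructs \emph{randomly nearly disjoint} set systems by the probabilistic method, and shows that the gap in $\opt$ survives each level of a recursion with high probability. Multi-party round elimination has since been extended to other models~\cite{AKZ22}, but we know of no other proof of this theorem. We therefore ask: \emph{is there a hard instance that can be written down explicitly and analyzed directly?}

\subsection{Our Contributions}\label{sec:results}

We give such an instance and use it to prove the following.

\begin{result}\label{res:main}
Let $c\ge 4r$ and $k^{1/(2r)}\ge 16c$. On instances with $m=n^{\Theta(c)}$ sets and $k=\Theta(n^{2r/(2r+1)})$, estimating $\opt$ within a factor of $k^{1/(2r)}/(13c)$ in $r$ rounds takes $\Omega\big(\frac{k}{r^2}\cdot m^{1/(2r)}\big)$ bits of communication per machine.
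\end{result}

Result~\ref{res:main} is formalized as Theorem~\ref{thm:main}. It implies the lower bound of Assadi and Khanna~\cite[Result~1 and Theorem~2]{AK18} in its full range of parameters; see Corollary~\ref{cor:ak}. It also saves a factor of order $\log k$ in the approximation ratio. For $r=1$ and constant $c$, the ratio is thus within a constant of the $O(\sqrt k)$ upper bound~\cite[Theorem~3]{AK18}. The protocols and the general framework of~\cite{AK18} are separate results, which we neither use nor reprove.

\paragraph{What becomes simpler.} The new instance removes the need for most of the steps in~\cite{AK18}.
\begin{itemize}
\item Randomly nearly disjoint set systems, and the Chernoff and union bounds behind them, give way to the fact that a nonzero polynomial of degree less than $d$ has fewer than $d$ roots.
\item The level-by-level analysis of $\opt$, with its failure probability at each level, gives way to a single count that is valid for every outcome (Lemma~\ref{lem:gap}).
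\item Packing functions, labeling families and their three required properties disappear. The special sets are hidden because a shift of a uniform table is uniform (Observation~\ref{obs:uniform}).
\item The same players take part at every level, so they are never grouped or cloned. The conditional distributions in the round elimination step are uniform on product sets, so the independence statements it needs are immediate.
\end{itemize}

\paragraph{Ideas taken from earlier work.} Hiding a valuable private set among look-alikes that lie mostly in a small shared region is a strategy found in Dobzinski, Nisan and Oren~\cite{DNO14}. Nesting it $r$ times for coverage, with one common bit at the bottom, is the plan of~\cite{AK18}, and we keep that plan. The argument of Section~\ref{sec:proof-bit} is round elimination~\cite{MNSW98} in the multi-party form due to Alon, Nisan, Raz and Weinstein~\cite{ANRW15} and developed in~\cite{Assadi17,AK18}. This includes the idea of drawing decoys independently across players; we claim no new technique there. Graphs of polynomials are the classical set system with small intersections~\cite{NW94}, and algebraic set systems appear in streaming lower bounds for set cover~\cite{ER14,CW16}, arranged along a tree in~\cite{CW16}. Our contribution is the instance built from shifted tables, together with its direct analysis.

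\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} Logarithms are binary, and $\Z_g$ is the group of integers modulo $g$. We write $\HH$ for entropy and $\II$ for mutual information. The two textbook facts that we need about them are in Appendix~\ref{app:info}.

\paragraph{Communication model.} As in~\cite{AK18}, we work with a shared blackboard. In each round all $p$ players (machines) simultaneously post a message. A player's message is a function of her input, the messages of earlier rounds, and public and private coins. At the end, a referee who has no input announces an answer based on the blackboard and the public coins. Every player can compute the replies that a coordinator would send, so lower bounds carry over to the coordinator model.

The \emph{communication per machine} is the largest number of bits sent by one player in the worst case. If it is less than $C$, we may pad every message to exactly $C$ bits by appending $10\cdots0$. A protocol \emph{estimates $\opt$ within a factor $\alpha$} if, on every input, its answer lies in $[\opt/\alpha,\opt]$ with probability at least $3/4$. As in~\cite{AK18}, input sets may be empty or repeated.

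\section{Technical Overview}\label{sec:overview}

Consider first one round. Take a prime $N$ and a grid with $N$ columns and $N^2$ rows as the universe. A random table $\hs$ names, for each column $x\in\F_N$ and each $y\in\F_N$, a cell $\hs(x,y)$ of that column. The named cells make up at most a $1/N$ fraction of the grid. Each low-degree polynomial $f$ defines a set, which takes the cell $\hs(x,f(x))$ from column $x$.

Now choose a secret polynomial $\fs$. There are $k=N^2$ players, and player $q$ builds her sets from a copy of $\hs$ whose entries on the graph of $\fs$ are cyclically shifted by $q$ rows. The players' sets for $\fs$ then tile the grid. Every other polynomial meets $\fs$ in few points, so its set stays almost entirely within the named cells. The optimum therefore depends on whether the sets for $\fs$ are present, which we decide by one common bit $b$. All other sets are present independently with probability $1/2$. A single player sees a uniform table and one uniform bit for each polynomial, so she cannot tell which bit to report.

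Two players can find $\fs$ by comparing their tables, but this uses up a round. To defeat $r$ rounds we replace each bit by another table with its own children, down to depth $r$, and we give each level its own coordinate of the universe. Section~\ref{sec:bit} shows that $r$ rounds do not suffice to find $b$. Section~\ref{sec:coverage} shows that an estimate of $\opt$ reveals $b$.

\section{A Lower Bound for Finding a Planted Bit}\label{sec:bit}

Fix a prime $N$ and positive integers $r$, $g$ and $d\le N$. Let $\F$ be the field with $N$ elements, and let $\FF$ be the set of the $w:=N^d$ polynomials over $\F$ of degree less than $d$. The players are the $p:=g^r$ vectors $q=(q_1,\dots,q_r)\in\Z_g^r$.

\subsection{The Hard Distribution}

A \emph{table} is a function $h:\F\times\F\to\Z_g$. For $f\in\FF$, let $\chi_f$ be the table with $\chi_f(x,y)=1$ if $y=f(x)$, and $\chi_f(x,y)=0$ otherwise.

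\begin{definition}
A \emph{tree} of height $0$ is a bit. A tree $T$ of height $\ell\ge1$ consists of a table, placed at its root, and one subtree $T_f$ of height $\ell-1$ for each $f\in\FF$.
\end{definition}

\begin{mdframed}
\textbf{Distribution $\dist_\ell$} ($0\le \ell\le r$): a bit $b$, and a tree $T^q$ of height $\ell$ for every player $q$.

\smallskip\noindent
For $\ell=0$, the bit $b$ is uniform and $T^q=b$ for all $q$. For $\ell\ge1$:
\begin{enumerate}
\item Independently draw $Y=(b,(Y^q)_q)$ from $\dist_{\ell-1}$, a uniform table $\hs_\ell$, and a uniform $\fs_\ell\in\FF$.
\item The root table of $T^q$ is $\hs_\ell+q_\ell\cdot\chi_{\fs_\ell}$, and its subtree at $\fs_\ell$ is $Y^q$.
\item All remaining subtrees, of all players, are fresh independent uniform trees of height $\ell-1$.
\end{enumerate}
\end{mdframed}

\begin{observation}\label{obs:uniform}
Under $\dist_\ell$, each single tree $T^q$ is uniform among the trees of height $\ell$. For $\ell\ge1$ it is also independent of $\fs_\ell$.
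\end{observation}
\begin{proof}
This is clear for $\ell=0$. For $\ell\ge1$, fix $\fs_\ell$. The root table is a fixed shift of a uniform table, $Y^q$ is uniform by induction, and the other subtrees are uniform. All these parts are independent.
\end{proof}

\begin{theorem}\label{thm:bit}
Let $0\le\ell\le r$, and give each player $q$ her tree $T^q$ from $\dist_\ell$. Every $\ell$-round protocol with $C$-bit messages outputs $b$ with probability at most $\frac12+\ell\sqrt{pC/w}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:bit}}\label{sec:proof-bit}

We use induction on $\ell$. For $\ell=0$ the referee sees nothing, and $b$ is uniform. Let $\ell\ge1$ and let $\pi$ be an $\ell$-round protocol. By fixing the best coins, we may assume that $\pi$ is deterministic. Put $W:=(\hs_\ell,\fs_\ell)$, and let $M=(M^q)_q$ be the first-round messages, so that $M^q$ is a function of $T^q$. The definition of $\dist_\ell$ says the following.
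\begin{itemize}
\item[$(*)$] Given $W$ and $Y$, the trees $T^q$ are independent, and $T^q$ is uniform in the set $A^q(W,Y^q)$ of trees with root table $\hs_\ell+q_\ell\chi_{\fs_\ell}$ and with subtree $Y^q$ at $\fs_\ell$.
\end{itemize}

\begin{claim}\label{clm:info}
$\II(W,M\,;Y)\le pC/w$.
\end{claim}
\begin{proof}
Since $W$ is independent of $Y$, the left side equals $\HH(M\mid W)-\HH(M\mid W,Y)$. By subadditivity, $\HH(M\mid W)\le\sum_q\HH(M^q\mid W)$. By $(*)$, $\HH(M\mid W,Y)=\sum_q\HH(M^q\mid W,Y^q)$. So it suffices to show that $\II(M^q;Y^q\mid W)\le C/w$ for each $q$.

Let $h^q$ be the root table of $T^q$. The pairs $W$ and $(h^q,\fs_\ell)$ determine each other, so
\[
\II(M^q;Y^q\mid W)=\II\big(M^q;T^q_{\fs_\ell}\mid h^q,\fs_\ell\big)
=\frac1w\sum_{f\in\FF}\II\big(M^q;T^q_f\mid h^q\big)\le\frac Cw .
\]
The second equality holds because $\fs_\ell$ is uniform and independent of $T^q$ (Observation~\ref{obs:uniform}). The inequality is Fact~\ref{fact:sum}, since the subtrees of a uniform tree are independent given its root table.
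\end{proof}

For each value $(\omega,\mu)$ of $(W,M)$, we define an $(\ell-1)$-round protocol on trees of height $\ell-1$.

\begin{mdframed}
\textbf{Protocol $\pi_{\omega,\mu}$.} On input $y^q$, player $q$ privately picks a uniform tree among those in $A^q(\omega,y^q)$ on which her first message in $\pi$ is $\mu^q$. If there is none, she picks an arbitrary tree of height $\ell$. The players then run rounds $2,\dots,\ell$ of $\pi$ on these trees, taking $\mu$ as the first round, and the referee answers as in $\pi$.
\end{mdframed}

For a value $y=(b,(y^q)_q)$ of $Y$, let $s(\omega,\mu,y)$ be the probability that $\pi_{\omega,\mu}$ outputs $b$ on the inputs $(y^q)_q$. Conditioning the product distribution $(*)$ on $M=\mu$ restricts each factor separately. Hence, whenever $(W,M,Y)=(\omega,\mu,y)$ has positive probability, the trees picked in $\pi_{\omega,\mu}$ have exactly the distribution of $(T^q)_q$ given this event. Let $Y'\sim\dist_{\ell-1}$ be independent of $(W,M)$. Then
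\[
\Pr(\pi\text{ outputs }b)=\Ex s(W,M,Y)\le\Ex s(W,M,Y')+\sqrt{pC/w}\le\tfrac12+\ell\sqrt{pC/w}.
\]
The first inequality follows from Claim~\ref{clm:info} and Pinsker's inequality (Fact~\ref{fact:pinsker}). The second is the induction hypothesis, applied to each $\pi_{\omega,\mu}$. \qed

\section{The Lower Bound for Maximum Coverage}\label{sec:coverage}

We now state and prove the precise form of Result~\ref{res:main}.

\begin{theorem}\label{thm:main}
Let $k,r,c$ be positive integers with $c\ge4r$ and $K:=k^{1/(2r)}\ge16c$. There are integers $p,n,m$ with
\[
p\le k,\qquad kK/4\le n\le kK,\qquad k^{c}\le m\le k^{2c}
\]
for which the following holds. Every $r$-round protocol for $p$ machines that estimates $\opt$ within a factor $K/(13c)$, on instances with $m$ sets and $n$ elements, has communication $\Omega\big(\frac{k}{r^2}\cdot m^{1/(2r)}\big)$ per machine. The implied constant is absolute.
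\end{theorem}

\subsection{From Trees to Sets}

\begin{mdframed}
\textbf{The coverage instance.} The universe is $U:=\F\times\Z_g^r$. Draw the trees from $\dist_r$. Each player forms one set for each leaf of her tree, as follows.

\smallskip\noindent
Let $f_r,\dots,f_1$ be the polynomials that lead from the root to the leaf. Let $h_j$ be the table at the ancestor of height $j$, that is, at the node from which the step $f_j$ is taken. If the bit at the leaf is $0$, the set is empty. If it is $1$, the set is
\[
\Big\{\big(x,\;h_1(x,f_1(x)),\;\dots,\;h_r(x,f_r(x))\big)\;:\;x\in\F\Big\}.
\]
\end{mdframed}

This instance has $n=Np$ elements and $m=pw^r$ sets, and building it requires no communication.

\begin{lemma}\label{lem:gap}
Let $k\ge p$. For every outcome of $\dist_r$: if $b=1$ then $\opt=n$, and if $b=0$ then $\opt\le rnN/g+kd$.
\end{lemma}
\begin{proof}
Call $\fs_r,\dots,\fs_1$ the \emph{special path}. In the tree of player $q$, the node of height $j$ on this path carries the table $\hs_j+q_j\chi_{\fs_j}$, and the leaf at its end carries $b$.

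Suppose that $b=1$, and put $z(x):=\big(\hs_j(x,\fs_j(x))\big)_{j=1}^r$. The special leaf of player $q$ gives the set $\{(x,z(x)+q):x\in\F\}$. As $q$ ranges over $\Z_g^r$, these $p\le k$ sets partition $U$.

Suppose that $b=0$, and let
\[
B:=\big\{(x,u_1,\dots,u_r)\in U\;:\;u_j=\hs_j(x,y)\text{ for some $j$ and some }y\in\F\big\}.
\]
For fixed $x$ and $j$, at most $N$ of the $g$ values of $u_j$ have this form. Thus $|B|\le rnN/g$. Every nonempty set, say of player $q$, comes from a path $f_r,\dots,f_1$ that is not special. Take the largest $j$ with $f_j\ne\fs_j$. The ancestor of height $j$ is still on the special path, so $h_j=\hs_j+q_j\chi_{\fs_j}$. Whenever $f_j(x)\ne\fs_j(x)$, we get $h_j(x,f_j(x))=\hs_j(x,f_j(x))$, and so the element of the set with first coordinate $x$ lies in $B$. The polynomials $f_j$ and $\fs_j$ agree on fewer than $d$ points. Therefore each set has fewer than $d$ elements outside $B$, and any $k$ sets cover at most $|B|+kd$ elements.
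\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Bertrand's postulate there is a prime $N$ with $K/2\le N\le K$. Take $g:=\lfloor K^2\rfloor\ge N^2$ and $d:=3c\le N$.

\paragraph{Size.} We have $k\ge p=g^r\ge k(1-r/K^2)\ge k/2$, so $n=Np$ lies between $kK/4$ and $kK$. Since $K\ge64$, we have $K^{5/6}\le N\le K$. Consequently $k^{5c/4}\le w^r\le k^{3c/2}$, which gives $k^c\le m\le k^{2c}$. As $c\ge4r$, it also gives $w\ge k^5$.

\paragraph{Gap.} Let $\alpha:=K/(13c)$. By Lemma~\ref{lem:gap}, $b=1$ implies $\opt=n$. By the same lemma and $k\le2p=2n/N$, the case $b=0$ implies
\[
\opt\le\frac{r+6c}{N}\cdot n\le\frac{12.5\,c}{K}\cdot n<\frac n\alpha .
\]
Comparing the protocol's estimate with $n/\alpha$ therefore yields $b$ with probability at least $3/4$.

\paragraph{Communication.} Suppose that the protocol has communication $C-1$ per machine, and pad its messages to $C$ bits. Theorem~\ref{thm:bit} gives $r\sqrt{pC/w}\ge1/4$. Using $p\le k$, then $w\ge k^5$, and then $m\le(kw)^r$, we obtain
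\[
16r^2\,C\;\ge\;\frac wk\;\ge\;k\sqrt{kw}\;\ge\;k\cdot m^{1/(2r)} .
\]
Since $k\ge(64r)^2$, this forces $C\ge2$. Hence $C-1\ge k\,m^{1/(2r)}/(32r^2)$. \qed

\medskip

The theorem of Assadi and Khanna follows at once.

\begin{corollary}[{\cite[Theorem~2]{AK18}}]\label{cor:ak}
Let $r$ and $c\ge4r$ be positive integers of order $o(\log k/\log\log k)$. Estimating $\opt$ in $r$ rounds within a factor smaller than $\frac{k^{1/(2r)}}{2c\log k}$ takes $\Omega\big(\frac{k}{r^4}\cdot m^{\frac{c}{(c+2)\cdot4r}}\big)$ communication per machine, on instances with $n=m^{1/\Theta(c)}$ and $k=\Theta(n^{2r/(2r+1)})$.
\end{corollary}
\begin{proof}
In this range $K=(\log k)^{\omega(1)}$. So for large $k$ we have $K\ge16c$ and $2\log k\ge13$, and Theorem~\ref{thm:main} applies. Its communication bound is the larger one, since $\frac{c}{(c+2)\cdot4r}<\frac1{2r}$. Its instances have $n=\Theta(k^{(2r+1)/(2r)})$ and $m=k^{\Theta(c)}=n^{\Theta(c)}$.
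\end{proof}

\begin{thebibliography}{99}

\bibitem{ANRW15} N.~Alon, N.~Nisan, R.~Raz, and O.~Weinstein. Welfare maximization with limited interaction. In \emph{FOCS}, 2015. arXiv:1504.01780.

\bibitem{Assadi17} S.~Assadi. Combinatorial auctions do need modest interaction. In \emph{EC}, 2017. arXiv:1705.01644.

\bibitem{AK18} S.~Assadi and S.~Khanna. Tight bounds on the round complexity of the distributed maximum coverage problem. In \emph{SODA}, 2018. arXiv:1801.02793.

\bibitem{AKZ22} S.~Assadi, G.~Kol, and Z.~Zhang. Rounds vs communication tradeoffs for maximal independent sets. In \emph{FOCS}, 2022. arXiv:2209.09049.

\bibitem{CW16} A.~Chakrabarti and A.~Wirth. Incidence geometries and the pass complexity of semi-streaming set cover. In \emph{SODA}, 2016. arXiv:1507.04645.

\bibitem{CT06} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.

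\bibitem{DNO14} S.~Dobzinski, N.~Nisan, and S.~Oren. Economic efficiency requires interaction. In \emph{STOC}, 2014. arXiv:1311.4721.

\bibitem{ER14} Y.~Emek and A.~Ros\'en. Semi-streaming set cover. In \emph{ICALP}, 2014.

\bibitem{KMVV13} R.~Kumar, B.~Moseley, S.~Vassilvitskii, and A.~Vattani. Fast greedy algorithms in MapReduce and streaming. In \emph{SPAA}, 2013.

\bibitem{MV17} A.~McGregor and H.~T. Vu. Better streaming algorithms for the maximum coverage problem. In \emph{ICDT}, 2017. arXiv:1610.06199.

\bibitem{MNSW98} P.~B. Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson. On data structures and asymmetric communication complexity. \emph{J. Comput. Syst. Sci.}, 57(1):37--49, 1998.

\bibitem{NW94} N.~Nisan and A.~Wigderson. Hardness vs randomness. \emph{J. Comput. Syst. Sci.}, 49(2):149--167, 1994.

\end{thebibliography}

\appendix

\section{Tools From Information Theory}\label{app:info}

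All random variables below take finitely many values. See~\cite{CT06} for background.

\begin{fact}\label{fact:sum}
If $X_1,\dots,X_w$ are independent given $Z$, and $M$ is a random string of $C$ bits, then $\sum_i\II(M;X_i\mid Z)\le C$.
\end{fact}
\begin{proof}
Let $X=(X_1,\dots,X_w)$. By independence and subadditivity of entropy,
\[
C\ge\II(M;X\mid Z)=\sum_i\HH(X_i\mid Z)-\HH(X\mid M,Z)\ge\sum_i\II(M;X_i\mid Z).\qedhere
\]
\end{proof}

\begin{fact}\label{fact:pinsker}
Let $X$ and $Y$ be random variables, and let $Y'$ be distributed as $Y$ and independent of $X$. For every function $s$ with values in $[0,1]$,
\[
\Ex s(X,Y)\le\Ex s(X,Y')+\sqrt{\II(X;Y)}.
\]
\end{fact}
\begin{proof}
The two expectations differ by at most the total variation distance between $(X,Y)$ and $(X,Y')$. Pinsker's inequality bounds this distance by $\sqrt{(\ln2)\,D/2}$, where $D$ is the Kullback--Leibler divergence, in bits, of the first distribution from the second. By definition, $D=\II(X;Y)$.
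\end{proof}

\end{document}
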